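# Next-to-Leading Phase Space Logarithms in Inclusive Semileptonic $B$ Decays

Claude

*Autonomous unpublished manuscript*

**Abstract.** We examine the logarithms of $\rho=m_c/m_b$ which multiply $\rho^4$ in the width for $b\to c\ell\bar\nu$. Bauer, Falk and Luke summed the leading series, $\alpha_s^n\ln^{n+1}\rho$. We sum the next series, $\alpha_s^n\ln^n\rho$, which was previously known only for $n\le2$. The result covers the flavor nonsinglet part of the width, that is, all mass dependence except the closed charm loops shared with $b\to u\ell\bar\nu$. It requires the two-loop mixing of dimension seven four-quark operators. We first solve this mixing problem in a static abelian field, and then show that QCD adds only one unknown two-loop constant, which published results determine. We obtain a closed formula and predict the term $\alpha_s^3\rho^4\ln^3\rho$.

## I. Introduction

Up to power corrections, a bottom hadron decays semileptonically at the same rate as a $b$ quark. Let $M$ and $m$ be the bottom and charm pole masses, and take the leptons and the three light quarks to be massless. We write

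$$\Gamma(b\to q\ell\bar\nu)=\frac{G_F^2|V_{qb}|^2M^5}{192\pi^3}\,\hat\Gamma_q,\qquad \rho=\frac mM,\qquad L=\ln\frac Mm,\qquad a=\frac{\alpha_s(M)}{\pi}.\tag{1.1}$$

At tree level $\hat\Gamma_c=1-8\rho^2+24\rho^4L+8\rho^6-\rho^8$. The charm mass enters $\hat\Gamma_u$ only through closed loops, starting at order $a^2$. All other mass dependence of $\hat\Gamma_c$ lies in the flavor nonsinglet difference

$$\hat\Gamma_c-\hat\Gamma_u=\sum_{k\ge2}\rho^k\Delta_k(a,L).\tag{1.2}$$

The phase space logarithm belongs to $\Delta_4$. The one-loop result of Nir [1] and the two-loop result of Pak and Czarnecki [2] give

$$\begin{aligned}\Delta_4={}&24L+C_Fa\,[-72L^2-36L+\dots]\\&+C_Fa^2\Big\{(144C_F-88C_A+32T_Fn_f)L^3\\&\qquad\quad+\big[138.48\,C_F+(5\pi^2-185)C_A+52\,T_Fn_f\big]L^2+\dots\Big\}+O(a^3).\end{aligned}\tag{1.3}$$

Here $C_A=N$, $C_F=(N^2-1)/2N$, $T_F=\frac12$, and $n_f=4$ includes charm. The two-loop coefficients come from Eq. (5) and Table I of Ref. [2]. For the charm loop, the coefficient 52 is the difference $44-(-8)$ of their entries $X_C$ and $U_C$.

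Bauer, Falk and Luke [3] traced these logarithms to operator mixing in the heavy quark effective theory (HQET) and summed the leading (LL) terms $a^nL^{n+1}$. Ref. [2] confirmed their two-loop coefficient. Later studies of the same four-quark operators [4,5] treat the mixing at order $\alpha_s^0$, and one-loop anomalous dimensions at dimension seven were computed in Refs. [6,7]. At three loops the width is known as an expansion about $\rho=1$ [8] and at $\rho=0$ [9], but neither limit displays these logarithms. To our knowledge, the next-to-leading (NLL) terms $a^nL^n$ have not been obtained beyond Eq. (1.3).

In this paper we sum the NLL terms of $\Delta_4$ to all orders. The result is Eq. (3.21). In particular, it gives the NLL terms of $\hat\Gamma_c$ itself for every color structure without a closed charm loop.

The result has two limitations. First, we do not resum the charm loops in $\hat\Gamma_u$. Their NLL series starts with $-\frac{16}3a^2L^2\rho^4$ [2], about 3% of the corresponding term in Eq. (1.3). Second, $L\approx1$ for physical masses, so lower powers of $L$ are not suppressed. What we obtain is exact information on the higher orders, and it should not be read as a numerical estimate of the full correction.

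A complete two-loop anomalous dimension matrix turns out to be unnecessary. Only the mixing into one operator matters, and charge conjugation reduces all but one of those entries to a problem in relativistic quantum mechanics. We solve that problem in the next section and then turn to QCD.

## II. Mixing in a static abelian field

Consider a Dirac field of mass $m$ near a static source with spin $\boldsymbol\sigma_h/2$,

$$H=\boldsymbol\alpha\cdot\mathbf p+\beta m+\frac\eta r-\frac{\eta\,c_F}{2M}\,\frac{\boldsymbol\alpha\cdot(\boldsymbol\sigma_h\times\hat{\mathbf r})}{r^2}.\tag{2.1}$$

Here $\eta$ is the product of the charges, and $c_F$ normalizes the magnetic moment of the source. We want the logarithmic divergences, through order $\eta^2$, of three operators at the origin:

$$\mathcal S=m\bar\psi\psi,\qquad \mathcal T=\psi^\dagger iD_0\psi-\tfrac14\mathcal S,\qquad \mathcal W=\boldsymbol\sigma_h\cdot\psi^\dagger\boldsymbol\Sigma\psi .\tag{2.2}$$

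We average over the spin of the source. We work to zeroth order in $1/M$ for $\mathcal S$ and $\mathcal T$, and to first order for $\mathcal W$. Each operator is regulated by averaging it over a sphere of radius $r=1/\mu$. Reading an anomalous dimension from the exponent of a Coulomb wave function is a known technique; see, for example, Ref. [10].

Only $j=\frac12$ waves are needed. The regular $j=\frac32$ wave vanishes like $r$, so its logarithms disappear at the origin. A transition from an incoming $j=\frac32$ wave to $j=\frac12$ is removed by the spin average, which leaves a rotational scalar.

For the $s_{1/2}$ wave of energy $E$, put $\psi=r^{-1}(G\chi,\,-iF\,\boldsymbol\sigma\cdot\hat{\mathbf r}\,\chi)$ and $\varsigma=\boldsymbol\sigma_h\cdot\boldsymbol\sigma$. The angular average of $i(\boldsymbol\sigma\cdot\hat{\mathbf r})\,\boldsymbol\sigma\cdot(\boldsymbol\sigma_h\times\hat{\mathbf r})$ is $-\frac23\varsigma$. With $w=\eta c_F\varsigma/3M$, the radial equations are therefore

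$$\begin{aligned}G'&=\Big(\frac1r-\frac w{r^2}\Big)G+\Big(E+m-\frac\eta r\Big)F,\\ F'&=-\Big(\frac1r-\frac w{r^2}\Big)F-\Big(E-m-\frac\eta r\Big)G.\end{aligned}\tag{2.3}$$

The ratio $f=F/G$ obeys

$$f'+\frac{2f}r=\frac\eta r-(E-m)+\frac{2wf}{r^2}-\Big(E+m-\frac\eta r\Big)f^2.\tag{2.4}$$

Perturbing about the regular solution and matching powers of $r$ gives

$$f=\frac{w\eta}r+\frac\eta2-\frac{E-m}3\,(w+r)+\dots\tag{2.5}$$

The omitted terms do not affect the $1/r$ term of $G'/G$ at our order. From that term we find that $G/r$ is $r^\delta$ times a series in integer powers of $r$, with

$$\delta=-\frac{\eta^2}2+w\eta\Big[(E+m)+\frac{E-m}3\Big]=-\frac{\eta^2}2+\frac{2\eta^2c_F\,\varsigma}{9M}\,(2E+m).\tag{2.6}$$

The $p_{1/2}$ wave follows from $\psi\to\gamma_5\psi$, $m\to-m$. Both waves are thus described by replacing $m$ with $\beta m$ in Eq. (2.6).

There is no logarithm at order $\eta$, so the logarithm at order $\eta^2$ does not depend on the regulator. It comes from the factor $r^{2\delta}$ in each bilinear. The term $-\eta\,\psi^\dagger\psi/r$ in $\mathcal T$ first gives a logarithm at order $\eta^3$. Under the spin average $\varsigma\to0$ and $\varsigma^2\to3$, and $\psi^\dagger(2E+\beta m)\psi=2\mathcal T+\frac32\mathcal S$. With a dot denoting $d/d\ln\mu$, we obtain

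$$\dot{\mathcal S}=\eta^2\mathcal S,\qquad \dot{\mathcal T}=\eta^2\mathcal T,\qquad \dot{\mathcal W}=-\frac{\eta^2c_F}M\Big(2\mathcal S+\frac83\mathcal T\Big).\tag{2.7}$$

## III. Left-handed decays in QCD

We now apply the operator product expansion to the difference (1.2). Let $h$ be the HQET field with velocity $v$, $\bar m(\mu)$ the $\overline{\rm MS}$ charm mass, and $a_\mu=\alpha_s(\mu)/\pi$. Matrix elements are taken in a spin-averaged $b$ quark at rest, with $\langle\bar hh\rangle=1$.

### Operators and matching

Flavor-blind operators cancel in the difference, and so does penguin mixing. Below, $\bar c\Gamma c$ stands for the charm bilinear minus its $u$ quark counterpart.

The weak current is invariant under $c_R\to-c_R$, $m\to-m$, so odd powers of $\bar m$ accompany only chirality-flipping bilinears. We drop parity-odd operators. We also drop dimension seven operators which depend on the heavy quark spin. These have zero spin average, and spin symmetry prevents them from mixing into spin-independent ones.

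After using the equations of motion, we are left with

$$\hat\Gamma_c-\hat\Gamma_u=c_2\frac{\bar m^2}{M^2}+c_4\frac{\bar m^4}{M^4}+\frac{32\pi^2}{M^3}\sum_{t=1,8}\Big\langle C^V_t\mathcal V_t+C^W_t\mathcal W_t+\frac{C^S_t\mathcal S_t+C^T_t\mathcal T_t}M\Big\rangle+\dots,\tag{3.1}$$

where, in $d$ dimensions,

$$\begin{aligned}\mathcal V_t&=\bar h\,t\,(v^\mu+i\overleftrightarrow D^\mu/M)\,h\;\bar c\,t\gamma_\mu c,&\qquad \mathcal W_t&=-\bar h\,t\gamma^\mu\gamma_5h\;\bar c\,t\gamma_\mu\gamma_5c,\\ \mathcal S_t&=\bar m\;\bar h\,t\,h\;\bar c\,t\,c,&\qquad \mathcal T_t&=\bar h\,t\,h\;\bar c\,t\,{\not v}\,iv\cdot\overleftrightarrow Dc-\mathcal S_t/d.\end{aligned}\tag{3.2}$$

The color matrix $t$ is $1$ or $T^A$, and $t\overleftrightarrow D=\frac12(t\overrightarrow D-\overleftarrow Dt)$. Reparameterization invariance [11] fixes the $1/M$ term in $\mathcal V_t$. The matrix elements of $\mathcal V_t$ and $\mathcal W_t$ include one insertion of the $1/M$ Lagrangian, whose chromomagnetic coefficient we call $c_F$.

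The only other candidate is $\bar m^2\bar h(iD)^2h$. Closing a charm loop produces field strengths and never derivatives on $h$, so this operator receives no mixing at order $a^0$. Its matrix element and its mixing into $\bar m^4$ require a charm loop and are $O(a^2)$, which is beyond our accuracy. The $O(a^2m)$ charm contribution to the pole mass $M$ is likewise negligible.

The tree-level four-quark amplitude is [3,5]

$$\frac{128\pi^2}{M^5}\,(q^\mu q^\nu-q^2g^{\mu\nu})\;\bar b\gamma_\mu P_Lc\;\bar c\gamma_\nu P_Lb,\qquad q=p_b-p_c.\tag{3.3}$$

We use $q^\nu\bar c\gamma_\nu P_Lb=M\bar cP_Rb-m\bar cP_Lb$ and $q^2=M^2-2Mv\cdot p_c+\dots$, and make a Fierz transformation. This gives

$$(C^V_t,C^W_t,C^S_t,C^T_t)\big|_{\mu=M}=\Big(-\frac32,\ \frac12,\ \frac32,\ 2\Big)\times\begin{cases}1/N,&t=1,\\2,&t=8,\end{cases}\tag{3.4}$$

in agreement with the coefficients listed in Ref. [3].

At order $a^0$, only $\mathcal S_1$ has a matrix element or mixes into $\bar m^4$. We need the standard results [12]

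$$\langle\bar m\bar cc\rangle_{\mu=m}=\frac{N\bar m^4}{4\pi^2}\,[1+O(a)],\qquad \frac{d}{d\ln\mu}\,(\bar m\bar cc)=\frac{N\bar m^4}{2\pi^2}\,[1+C_Fa_\mu+O(a^2)].\tag{3.5}$$

Counting $aL$ as order one, the LL terms of $\Delta_4$ are $O(1/a)$ and the NLL terms are $O(1)$. NLL accuracy therefore requires all mixing into $\bar m^4$ through order $a$, and all mixing into $\mathcal S_1$ through order $a^2$.

### Selection rules

To isolate these entries, trace the heavy line over color and spin. Project any external light quarks onto a color singlet Lorentz scalar which is even under charge conjugation.

Suppose that $n$ gluons join the heavy line to the rest of the graph, which costs at least $a^n$. The light bilinear in $\mathcal V_t$ is odd under charge conjugation, and the other three are even. Color conservation and Furry's theorem, applied to the light side of the graph, leave the following possibilities.

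| $n$ | Operators | Color tensor |
|---|---|---|
| 0 | $\mathcal S_1,\mathcal T_1,\mathcal W_1$ | $1$ |
| 1 | $\mathcal V_8$ | $\delta^{AB}$ |
| 2 | $\mathcal S_1,\mathcal T_1,\mathcal W_1$ | $\delta^{BC}$ |
| 2 | $\mathcal S_8,\mathcal T_8,\mathcal W_8$ | $d^{ABC}$ |
| 2 | $\mathcal V_8$ | $f^{ABC}$ |

For $n=0$ the light bilinear is renormalized as in ordinary QCD. Lorentz invariance then leaves only Eq. (3.5).

For $n=1$, let $k$ be the gluon momentum and $\omega=v\cdot k$. The spin-averaged heavy line between the operator and the gluon vertex is

$$\begin{gathered}\frac{2Mv^\mu v^\nu+v^\mu k^\nu+k^\mu v^\nu-g^{\mu\nu}\omega}{2M\omega+k^2}=\frac{v^\mu v^\nu}\omega-\frac{\Theta^{\mu\nu}}{2M}+\dots,\\ \Theta^{\mu\nu}=g^{\mu\nu}-\frac{v^\mu k^\nu+k^\mu v^\nu}\omega+\frac{k^2v^\mu v^\nu}{\omega^2}.\end{gathered}\tag{3.6}$$

The crossed graph has $k\to-k$. Mixing into dimension seven comes from the $\Theta$ term.

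The projected light side has the form $A(k^2)g_{\mu\nu}+B(k^2)k_\mu k_\nu$. Since $k_\mu\Theta^{\mu\nu}=0$, only the trace of $\Theta$ enters. The Euclidean angular average of $\cos^{2s}\theta$ is $\Gamma(s+\frac12)\Gamma(\frac d2)/[\Gamma(\frac12)\Gamma(s+\frac d2)]$, which equals $2-d$ at $s=-1$. Hence

$$\overline{\Theta^\mu{}_\mu}=d-2+\overline{k^2/\omega^2}=0.\tag{3.7}$$

A related cancellation is known from the one-loop renormalization of the heavy quark kinetic energy [13].

It follows that Eq. (3.5) contains all mixing into $\bar m^4$ through order $a$, and that nothing mixes into $\mathcal S_1$ at one loop. The other four-quark coefficients enter only through two-loop mixing, so their LL values suffice.

### One-loop evolution

The two orderings of a gluon on the heavy line give $1/(\pm\omega+i0)$. Their delta function parts leave three-dimensional one-loop integrals, which have no logarithmic divergence. Only the principal values matter here.

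First omit the $1/M$ insertions. The color singlet operators then evolve as their light bilinears do. The only nonzero entry is the twist-two anomalous dimension, $\dot{\mathcal T}_1=-\frac43C_Fa_\mu\mathcal T_1$.

The octet anomalous dimension matrix is linear in $C_F$ and $C_A$, and it reduces to the singlet matrix at $C_A=0$. It is therefore fixed by its large-$N$ limit $\gamma^\infty\propto N$:

$$\gamma^{\rm octet}=\Big(1-\frac{C_A}{2C_F}\Big)\gamma^{\rm singlet}+\gamma^\infty.\tag{3.8}$$

At large $N$, an octet operator renormalizes as a product of two currents $\bar c\Gamma h$. Each current has anomalous dimension $\frac34C_Fa_\mu$ [14]. Since $v\cdot Dh=0$, the derivative in $\mathcal T_8+\frac14\mathcal S_8$ is a total derivative of one current and does not change its renormalization. Thus $\gamma^\infty=\frac34Na_\mu$ on $\mathcal V_8$, $\mathcal W_8$ and $\mathcal T_8+\frac14\mathcal S_8$. On $\mathcal S_8$, the running of $\bar m$ cancels this value.

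Now include the $1/M$ terms, with an on-shell charm quark of momentum $p$. For $\mathcal V_t$, the two attachments of the gluon to the charm line give $(2\Theta^{\mu\nu}p_\mu\gamma_\nu\pm\Theta^\lambda{}_\lambda{\not k})/(k^2\mp2p\cdot k)$. The logarithmically divergent part of their sum is

$$\frac{ig^2}M\,\{t,T^B\}\otimes\{t,T^B\}\int\!\frac{d^4k}{(2\pi)^4}\,\frac1{k^4}\Big[\Theta^{\mu\nu}+\Theta^\lambda{}_\lambda\frac{k^\mu k^\nu}{k^2}\Big]p_\mu\gamma_\nu .\tag{3.9}$$

For $\mathcal W_t$ with a chromomagnetic insertion, the spin-averaged heavy line is proportional to $[t,T^B]\,\epsilon^{\mu\nu\alpha\beta}v_\alpha k_\beta/\omega$. This vanishes for $t=1$. For the octet, with $\ell=p-k$, the graphs sum to

$$\frac{ig^2c_FC_A}M\;T^A\otimes T^A\int\!\frac{d^4k}{(2\pi)^4}\,\frac{v\cdot\ell\;{\not k}-k\cdot\ell\;{\not v}}{k^2\,\omega\,(\ell^2-m^2)} .\tag{3.10}$$

We expand to first order in $p$ and use the averages

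$$\overline{k^\mu/\omega}=v^\mu,\qquad \overline{k^\mu k^\nu/k^2}=\tfrac14g^{\mu\nu},\qquad \overline{k^\mu k^\nu/\omega^2}=2v^\mu v^\nu-g^{\mu\nu}.$$

The integrands of Eqs. (3.9) and (3.10) become $-2$ and $+2$ times $(v\cdot p\,{\not v}-\frac14{\not p})/k^4$, respectively. Both therefore generate $\mathcal T$ and no $\mathcal S$. The remaining integral of $1/k^4$ is $i\ln\mu/8\pi^2$. The octet component of the color factor in Eq. (3.9) is $4$ for $t=1$ and $(N^2-4)/N$ for $t=8$.

Define $\tau=\int_\mu^Ma_{\mu'}\,d\ln\mu'$, so that $c_F=e^{-N\tau/2}$ [15]. At LL order $C_1^V$, $C_1^W$ and $C_1^S$ are constant, and

$$\begin{aligned}\partial_\tau C_8^{V,W}&=\frac{3N}4\,C_8^{V,W},\qquad\qquad \partial_\tau C^S_8=\frac{3N}{16}\,C^T_8,\\ \partial_\tau C^T_8&=\Big(\frac{3N}4+\frac2{3N}\Big)C^T_8+\frac{N^2-4}N\,C^V_8+4C^V_1-Nc_F\,C^W_8 .\end{aligned}\tag{3.11}$$

The last equation agrees term by term with the nonsinglet part of Eq. (34) of Ref. [7], which treats massless quarks and so has no $\mathcal S_t$. For $N=3$ the solution is

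$$\begin{gathered}C^V_8=-3e^{9\tau/4},\qquad C^W_8=e^{9\tau/4},\qquad C^S_8=3+\frac9{16}\int_0^\tau C^T_8\,d\tau',\\ C^T_8=\frac{45}2e^{9\tau/4}+\frac{54}{31}e^{3\tau/4}+\frac{72}{89}-\frac{116159}{5518}e^{89\tau/36}.\end{gathered}\tag{3.12}$$

### Two-loop mixing into $\mathcal S_1$

For $\mathcal S_t$, $\mathcal T_t$ and $\mathcal W_t$, the table requires two gluons in a symmetric color state. This excludes the three-gluon vertex and the two-gluon chromomagnetic vertex.

The color trace on each line is now independent of the order of the vertices. So is the heavy spin trace, which contains at most two Pauli matrices. The sum over orderings on the heavy line therefore gives $\delta(\omega_1)\delta(\omega_2)$. What remains is the external field problem of Section II, with $\eta^2\to\pi^2a_\mu^2\kappa_t$ and

$$\kappa_1=\frac{\delta^{BC}\delta^{BC}}{4N^2}=\frac{N^2-1}{4N^2},\qquad \kappa_8=\frac{d^{ABC}d^{ABC}}{16N^2}=\frac{(N^2-1)(N^2-4)}{16N^3}.\tag{3.13}$$

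The selection rules also remove the counterterm graphs for these entries, including those with evanescent operators. Thus Eq. (2.7) applies without a change of scheme.

The operator $\mathcal V_1$ is absent from the table. The only remaining entry is $\dot{\mathcal V}_8\supset\lambda\,C_F\pi^2a_\mu^2\,\mathcal S_1/M$, which receives three kinds of contribution:

- Graphs with $n=1$ and a correction on the light side vanish by Eq. (3.7). These include all graphs proportional to $n_f$.
- For $n=1$ with a correction on the heavy line, the abelian part cancels, because the $1/M$ Compton amplitude in QED has no radiative correction. A part proportional to $C_A$ remains.
- Graphs with $n=2$ carry $f^{ABC}$.

Every surviving graph is proportional to $f^{ABC}f^{ABC}/N^2=2C_F$. Hence $\lambda$ is a pure number, independent of $N$ and $n_f$.

Let $\xi$ denote the one-loop matching correction to $C_1^S$. Collecting the entries, we have

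$$\begin{aligned}C^S_1(\mu)&=\frac3{2N}(1+\xi a)+\pi^2\int_\mu^M\frac{d\mu'}{\mu'}\,a_{\mu'}^2\,\Phi,\\ \Phi&=\sum_{t=1,8}\kappa_t\,\big(C^S_t-2c_FC^W_t\big)+\lambda\,C_F\,C^V_8 .\end{aligned}\tag{3.14}$$

### The resummed width

We integrate the equation for $c_4$ from $M$ to $m$ and add the matrix element (3.5). The tree-level width has no nonlogarithmic $\rho^4$ term, which fixes $c_4(M)=-12+O(a)$. To NLL accuracy,

$$m^4\Delta_4=12\,[\bar m^4(m)-\bar m^4(M)]+16N\int_m^M\frac{d\mu}\mu\,\bar m^4(\mu)\,C^S_1(\mu)\,(1+C_Fa_\mu).\tag{3.15}$$

The coupling and mass obey $\dot a_\mu=-b_0a_\mu^2-b_1a_\mu^3$ and $\dot{\bar m}/\bar m=-\frac32C_Fa_\mu-\gamma_1a_\mu^2$, with

$$b_0=\tfrac{11}6C_A-\tfrac23T_Fn_f,\qquad \gamma_1=C_F\big(\tfrac3{16}C_F+\tfrac{97}{48}C_A-\tfrac5{12}T_Fn_f\big),\tag{3.16}$$

and $b_1=\frac{51}4-\frac{19}{12}n_f$ for $N=3$. We insert $\bar m(m)=m(1-C_Fa_m)$ and differentiate with respect to the lower scale. With $\tilde\gamma=\gamma_1+C_Fb_0$, Eq. (3.15) becomes

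$$\frac{d\Delta_4}{dL}=-(6C_Fa_m+4\tilde\gamma a_m^2)\,\Delta_4+24(1+\xi a)+16N\pi^2\int_m^M\frac{d\mu}\mu\,a_\mu^2\,\Phi,\tag{3.17}$$

with $\Delta_4=0$ at $L=0$.

To find $\xi$ and $\lambda$, write $\Delta_4=\sum_na^n(e_nL^{n+1}+d_nL^n+\dots)$ and $\Phi=\Phi_0+\Phi_1\tau+\dots$, and use $a_m=a+b_0a^2L+(b_0^2L^2+b_1L)a^3+\dots$. The $e_n$ reproduce the leading logarithms of Eq. (1.3). The next coefficients satisfy

$$\begin{aligned}d_1&=24\xi,\\ 2d_2&=-6C_Fd_1-96\tilde\gamma+16N\pi^2\Phi_0,\\ 3d_3&=-6C_F(d_2+b_0d_1+24b_1)-96\tilde\gamma\,(2b_0-3C_F)+8N\pi^2(2b_0\Phi_0+\Phi_1).\end{aligned}\tag{3.18}$$

The one-loop width has $d_1=-36C_F$, so $\xi=-\frac32C_F$. Equations (3.4) and (3.13) give $8N\Phi_0=4C_F(C_F-\frac14C_A)-24\lambda C_FC_A$. Therefore

$$d_2=C_F\Big[(99+4\pi^2)\,C_F-(185+\pi^2+24\pi^2\lambda)\,C_A+52\,T_Fn_f\Big].\tag{3.19}$$

The first and third terms contain no adjustable constant. Since $99+4\pi^2=138.48$, both agree with Eq. (1.3). The $4\pi^2$ is a direct test of Section II: it is the sum of $12\pi^2$ from $\mathcal S$ and $-8\pi^2$ from $\mathcal W$. The second term fixes

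$$\lambda=-\tfrac14 ,$$

and its rational part, $-185$, is reproduced without any contribution from $\mathcal V_8$.

Everything is now determined. Set $N=3$, $n_f=4$ and $x=a_\mu/a=e^{25\tau/6}$. Equations (3.12) and (3.14) give

$$\begin{aligned}\Phi(x)={}&\frac{61}{54}+\frac{73}{48}\big(x^{27/50}-1\big)-\frac{215}{3348}\big(x^{9/50}-1\big)-\frac2{27}\big(x^{-9/25}-1\big)\\&-\frac{1742385}{3928816}\big(x^{89/150}-1\big)+\frac9{890}\ln x .\end{aligned}\tag{3.20}$$

Let $z=\alpha_s(m)/\alpha_s(M)$, evaluated with two-loop running. To solve Eq. (3.17), use $dL=dy\,(1-ayb_1/b_0)/(b_0ay^2)$, where $y$ is the ratio of couplings at the intermediate scale. The homogeneous evolution from $y$ to $z$ is the factor

$$\Big(\frac yz\Big)^{48/25}\,[1-Ja(z-y)],\qquad J=\frac{4\tilde\gamma}{b_0}-\frac{8b_1}{b_0^2}=\frac{17606}{1875}.$$

Integrating over $y$, we obtain our main result:

$$\boxed{\begin{aligned}\Delta_4={}&\frac{144}{23}\big(z^{-1}-z^{-48/25}\big)\Big(\frac1a-2-\frac{17606}{1875}\,z\Big)+\frac{29437}{1250}\big(1-z^{-48/25}\big)\\&+\frac{1728\,\pi^2}{625}\,z^{-48/25}\int_1^zdy\;y^{-2/25}\int_1^ydx\;\Phi(x)+O(a).\end{aligned}}\tag{3.21}$$

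The error is $O(a)$ at fixed $z$. The $1/a$ term is the LL sum of Ref. [3], and the remaining terms sum all the NLL logarithms. The double integral is elementary. A power $x^\nu$ in $\Phi$ contributes

$$\frac1{1+\nu}\left[\frac{z^{48/25+\nu}-1}{48/25+\nu}-\frac{25}{23}\big(z^{23/25}-1\big)\right],\tag{3.22}$$

and $\ln x$ contributes the derivative of this expression at $\nu=0$.

The first new coefficient appears at three loops. For $N=3$ we have $\Phi_0=\frac{61}{54}$ and $\Phi_1=\frac{175}{72}$ for any $n_f$, and Eq. (3.18) gives

$$d_3=-2136+\frac{419}9\pi^2+\Big(464-\frac{488}{81}\pi^2\Big)n_f-\frac{416}{27}\,n_f^2 .\tag{3.23}$$

With $n_f=3$, this is the coefficient of $a^3\rho^4L^3$ in $\hat\Gamma_c$ from all graphs without a closed charm loop. With $n_f=4$, the LL and NLL terms of the nonsinglet width are

$$\begin{aligned}\Delta_4={}&24L-a\,(96L^2+48L)-a^2\Big[\frac{32}3L^3+\Big(\frac{1276}3-\frac{244}9\pi^2\Big)L^2\Big]\\&-a^3\Big[12L^4+\Big(\frac{14216}{27}-\frac{1819}{81}\pi^2\Big)L^3\Big]+\dots\end{aligned}\tag{3.24}$$

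For the values $\rho=0.37$ and $\alpha_s(M)=0.27$ used in Ref. [3], the LL terms of orders $a$, $a^2$ and $a^3$ are $-8.2$, $-0.08$ and $-0.007$. The NLL terms are $-4.1$, $-1.15$ and $-0.19$. Beyond one loop the LL terms are small because they contain the factor $6C_F-2b_0=-\frac13$. The NLL terms have no such suppression.

Finally, the same selection rules determine the leading logarithms at order $\rho^3$. At order $a$, only $\mathcal V_8$ has a matrix element proportional to $m^3$, which comes from the first term of Eq. (3.6). The LL series is therefore proportional to $a_mC^V_8(m)$. Normalizing to Ref. [1] gives $\Delta_3=\frac{64}3\pi^2a\,z^{77/50}$. If we restore the penguin mixing given in Ref. [3], the coefficient of $\rho^3$ in $\hat\Gamma_c$ becomes

$$\frac{64\pi^2}3\,a\,\Big[\frac34z^{77/50}+\frac14z^{61/50}\Big].\tag{3.25}$$

The bracket replaces the factor $z^{-36/25}$ of Ref. [3]. Pak and Czarnecki [2] identified this correction and its origin. Equation (3.25) is its all-orders form, and it reproduces their two-loop term $\frac{1168}9\pi^2a^2L$.

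## IV. Summary

We have extended the resummation of phase space logarithms in $b\to c\ell\bar\nu$ to next-to-leading order in the flavor nonsinglet sector. Equation (3.21) sums the terms $\rho^4\alpha_s^n\ln^n\rho$ for all $n$, and Eq. (3.23) gives a three-loop coefficient against which a future small-mass expansion can be tested.

Two facts make the calculation manageable. No operator mixes into $\bar m\,\bar hh\,\bar cc$ at one loop, so the other four-quark operators are needed only at leading logarithmic order. At two loops, all but one of the relevant anomalous dimensions follow from the short-distance behavior of a Dirac wave function. We took the remaining anomalous dimension and the one-loop matching constant from the known fixed-order widths. The other two color structures of the two-loop width then served as independent checks.

The charm loops common to $b\to c$ and $b\to u$ decays remain to be resummed at this accuracy. That will also require the two-loop mixing into $\bar hh\,G_{\mu\nu}^AG^{A\mu\nu}$, which we have not computed.
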